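# An elementary proof of uniform validity for confidence intervals post-model-selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Bachoc, Preinerstorfer and Steinberger (2020). The theorem states that confidence intervals built from asymptotically linear estimators and overestimated variances remain valid after any data-driven model selection, even if every candidate model is misspecified. Its hypotheses and conclusions are unchanged. Coverage follows from a Taylor expansion and a change of variables in a Gaussian integral, and the accompanying result on variance overestimation follows from one orthogonal projection. No limit theorem of probability is quoted, and no subsequences are extracted. The argument also gives a finite-sample bound on the coverage probability.

## 1 Introduction

A confidence interval that treats the model as fixed can undercover badly when the model was chosen from the same data (Leeb and Pötscher, 2005). For Gaussian linear regression, Berk et al. (2013) proposed to cover the targets of all candidate models at once, which protects against every selection procedure. Bachoc, Preinerstorfer and Steinberger (2020), henceforth BPS, turned this proposal into a general asymptotic theory.

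The main result of BPS is their Theorem 2.6, together with their Proposition 2.7. (Numbers and comparisons refer to arXiv:1611.01043.) The theorem guarantees coverage whenever the variances and the critical value are asymptotically overestimated. The proposition shows that sandwich-type estimators overestimate the variances, however large the misspecification bias is. The leading term of the estimation error only has to satisfy a Lindeberg condition in each coordinate. Its correlation matrix may be singular and need not converge.

We reprove both results in this generality. The table shows how each step of the original proof is replaced.

| Step | Proof in BPS | Present proof |
|---|---|---|
| Gaussian approximation | Lindeberg's theorem, tightness, uniform integrability, and a result of Pollak (1972) on infinitely divisible laws | One Taylor expansion |
| Convergence of the empirical covariance | The theorem of Raikov (1938), applied along subsequences | One truncation |
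| Passage to coverage | Contradiction, nested subsequences, continuity of quantiles, and the portmanteau theorem | One change of variables |
| Overestimation of variances | Contradiction along subsequences, with separate cases for bounded and unbounded bias | One projection |

Three observations make this possible.

First, the supremum norm of a vector is the modulus of one of its coordinates. Coordinatewise Lindeberg conditions therefore control the multivariate Taylor remainder directly.

Second, estimated variances and critical values perturb the intervals by *factors*. If $F$ is the distribution function of the supremum norm of a centered Gaussian $k$-vector, then $F(t)/t^k$ is nonincreasing. Multiplying the critical value by $c$ thus changes the Gaussian coverage by at most $k|c-1|$, whatever the correlation matrix. There is no need to make that matrix converge.

Third, for each coordinate the misspecification bias is a single nonrandom vector in $\mathbb R^n$. Projecting it out removes the bias entirely and loses only one direction of the noise.

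Section 2 gives the framework and the statements. It includes the companion results of BPS on consistent covariance estimators, which take only a few more lines to prove. Section 3 concludes. Appendix A contains two auxiliary lemmas, and Appendix B contains the remaining proofs.

### 1.1 Related work

Theorems 2.4 and 2.6 and Propositions 2.5 and 2.7 below are due to BPS and carry their original numbers. Our contribution is the proof. The reduction to simultaneous coverage is due to Berk et al. (2013), and sandwich estimators of the kind in Proposition 2.7 appear in Fahrmeir (1990).

The closest later work concerns growing dimension. Belloni et al. (2018) treat simultaneous inference for asymptotically linear estimators. They assume at least four moments and rely on the central limit theorem of Chernozhukov, Chetverikov and Kato (2017). Kuchibhotla, Mukherjee and Banerjee (2018) combine smoothing, Gaussian replacement and anti-concentration, with an application to post-selection inference. Our proof of Lemma 2.1 follows the same general plan. Because the dimension is fixed here, a change of variables can take the place of anti-concentration theorems such as theirs or that of Chernozhukov, Chetverikov and Kato (2015). For least squares, Kuchibhotla, Brown and Buja (2018) prove that the sandwich estimator is conservative under bounded sixth moments. Apart from the original, we know of no proof of the BPS results under their own hypotheses.

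Our tools are classical. The replacement argument in Lemma A.2 is that of Lindeberg (1922), and both truncation and the remainder bound $\min(x^2,|x|^3)$ are textbook devices (see Billingsley, 1995). We claim no novelty for the elementary inequalities behind the three observations. Two ingredients are shared with BPS. Lemma A.1(ii) is essentially their Lemma B.3, reproved here by the same idea. The linear statistic whose variance we bound in Section B.6 also occurs, differently normalized, in their proof of Lemma B.4.

## 2 Inference post-model-selection: The general theory revisited

### 2.1 Framework and approach

The data $y\in\mathbb R^{n\times\ell}$ have a distribution $\mathbb P_n$ under which the rows $y_1,\dots,y_n$ are independent. Each model $\mathbb M$ in a finite candidate set $\mathsf M_n$ comes with a nonrandom target vector $\theta^*_{\mathbb M,n}$ and an estimator $\hat\theta_{\mathbb M,n}$. No model is required to contain $\mathbb P_n$. The number of models and the dimensions of the targets do not depend on $n$.

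Stack the targets into $\theta_n^*\in\mathbb R^k$ and the estimators into $\hat\theta_n\in\mathbb R^k$. Let $J(\mathbb M)\subseteq\{1,\dots,k\}$ be the set of positions belonging to $\mathbb M$. We call intervals $\mathrm{CI}_n^{(1)},\dots,\mathrm{CI}_n^{(k)}$ *valid post-model-selection* at level $1-\alpha$ if

$$
\liminf_{n\to\infty}\ \mathbb P_n\Big(\theta_n^{*(j)}\in \mathrm{CI}_n^{(j)}\text{ for all } j\in J(\hat{\mathbb M}_n)\Big)\ \ge\ 1-\alpha \tag{2.1}
$$

for every measurable selection procedure $\hat{\mathbb M}_n:\mathbb R^{n\times\ell}\to\mathsf M_n$. The probability in (2.1) is at least the *simultaneous coverage probability*

$$
\mathbb P_n\Big(\theta_n^{*(j)}\in \mathrm{CI}_n^{(j)}\text{ for all } j=1,\dots,k\Big), \tag{2.2}
$$

so it suffices to study (2.2).

Working with sequences $\mathbb P_n$ gives uniformity. Suppose (2.1) holds along every sequence taken from classes $\mathbf P_n$. Choosing $\mathbb P_n$ with coverage within $1/n$ of the infimum over $\mathbf P_n$ shows that (2.1) also holds for that infimum.

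### 2.2 Notation

Fix $\alpha\in(0,1)$, and let $q>0$ be the $(1-\alpha)$-quantile of the modulus of a standard normal variable. A covariance matrix is a symmetric nonnegative definite matrix, and a correlation matrix is one with unit diagonal. For a covariance matrix $A$, let $K_{1-\alpha}(A)$ be the $(1-\alpha)$-quantile of $\|Z\|_\infty$ for $Z\sim N(0,A)$. The matrix $\operatorname{corr}(A)$ has entries $A_{jl}/\sqrt{A_{jj}A_{ll}}$, set to zero if the denominator vanishes. Every other quotient with vanishing denominator is read as $+\infty$, and $1/\infty=0$.

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\to_p$ for convergence in $\mathbb P_n$-probability. The statement $X_n\le 1+o_p(1)$ means that $\mathbb P_n(X_n\ge1+\varepsilon)\to0$ for every $\varepsilon>0$. All functions of the data are Borel measurable.

### 2.3 Main assumption

The following is Condition 1 of BPS.

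**Condition 1.** There are $\mathbb R^k$-valued functions $g_{i,n}$ and $\Delta_n$, which may depend on $\theta_n^*$, such that

$$
\hat\theta_n(y)-\theta_n^*=\sum_{i=1}^n g_{i,n}(y_i)+\Delta_n(y).
$$

The vectors $g_{i,n}=g_{i,n}(y_i)$ have mean zero, and $s_{j,n}^2:=\sum_i\mathbb E_n[(g_{i,n}^{(j)})^2]$ lies in $(0,\infty)$ for each $j$. Moreover, for each $j$ we have $\Delta_n^{(j)}/s_{j,n}\to_p0$ and

$$
s_{j,n}^{-2}\sum_{i=1}^n\mathbb E_n\Big[(g_{i,n}^{(j)})^2\,\mathbf 1\{|g_{i,n}^{(j)}|\ge\varepsilon s_{j,n}\}\Big]\to0\quad\text{for every }\varepsilon>0. \tag{2.3}
$$

Under this condition put $D_n=\operatorname{diag}(s_{1,n},\dots,s_{k,n})$ and

$$
S_n=\sum_{i=1}^n g_{i,n}g_{i,n}',\qquad \Gamma_n=D_n^{-1}\,\mathbb E_n(S_n)\,D_n^{-1},\qquad K_n=K_{1-\alpha}(\Gamma_n).
$$

Thus $\Gamma_n$ is the correlation matrix of $\sum_i g_{i,n}$. Since $\|Z\|_\infty\ge|Z^{(1)}|$, we have $K_n\ge q$. All coverage statements will be read off from the single quantity

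$$
T_n=\max_{1\le j\le k}\frac{|\hat\theta_n^{(j)}-\theta_n^{*(j)}|}{s_{j,n}K_n}.
$$

**Lemma 2.1.** *Under Condition 1, $\mathbb P_n(T_n\le c_n)\to1-\alpha$ for all random variables $c_n\to_p1$.*

The variables $c_n$ may depend on the data in any way. This lemma alone gives the coverage claim of the main theorem.

The next lemma allows hypotheses to be phrased in terms of $S_n$. We call random covariance matrices $A_n$ *consistent* if

$$
\|\operatorname{corr}(A_n)-\Gamma_n\|\to_p0\qquad\text{and}\qquad [A_n]_{jj}/s_{j,n}^2\to_p1\ \text{ for all } j. \tag{2.4}
$$

**Lemma 2.2.** *Suppose Condition 1 holds, and let $A_n$ be random covariance matrices.*

*(i) $D_n^{-1}S_nD_n^{-1}-\Gamma_n\to_p0$.*

*(ii) If $D_n^{-1}A_nD_n^{-1}-\Gamma_n\to_p0$, then $A_n$ is consistent. In particular, $S_n$ is consistent.*

*(iii) If $A_n$ is consistent, then $K_{1-\alpha}(\operatorname{corr}(A_n))/K_n\to_p1$.*

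**Remark 2.3.** BPS use Pollak's result because (2.3) concerns the coordinates separately. However,

$$
\|x\|_\infty^2\,\mathbf 1\{\|x\|_\infty\ge\varepsilon\}\le\sum_{j=1}^k (x^{(j)})^2\,\mathbf 1\{|x^{(j)}|\ge\varepsilon\},
$$

since the left side is one of the terms on the right. So (2.3) already implies the joint Lindeberg condition for the vectors $D_n^{-1}g_{i,n}$. We use this observation in the form (A.1) below.

### 2.4 Confidence intervals post-model-selection

#### 2.4.1 Intervals based on consistent covariance estimators

**Theorem 2.4.** *Suppose Condition 1 holds, and let $\hat S_n$ be random covariance matrices. They are consistent if and only if*

$$
\|\operatorname{corr}(\hat S_n)-\operatorname{corr}(S_n)\|\to_p0\qquad\text{and}\qquad[\hat S_n]_{jj}/[S_n]_{jj}\to_p1\ \text{ for all }j. \tag{2.5}
$$

*In that case the simultaneous coverage probability of the intervals*

$$
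\hat\theta_n^{(j)}\pm[\hat S_n]_{jj}^{1/2}\,K_{1-\alpha}(\operatorname{corr}(\hat S_n))
$$

*converges to $1-\alpha$. In particular, they are valid post-model-selection.*

Consistent estimators arise from approximations $\hat g_{i,n}$ to $g_{i,n}$, which may depend on the whole sample. The requirement is

$$
s_{j,n}^{-2}\sum_{i=1}^n\big(\hat g_{i,n}^{(j)}-g_{i,n}^{(j)}\big)^2\to_p0\quad\text{for all }j. \tag{2.6}
$$

By Lemma 2.2(ii), replacing $s_{j,n}^2$ by $[S_n]_{jj}$ in (2.6) gives an equivalent condition.

**Proposition 2.5.** *Under Condition 1 and (2.6), $\hat S_n=\sum_i\hat g_{i,n}\hat g_{i,n}'$ is consistent.*

#### 2.4.2 Intervals based on overestimated variances

Under misspecification a consistent estimator is often unavailable. The main theorem does not need one.

**Theorem 2.6.** *Suppose Condition 1 holds. Let $\hat\nu_{1,n},\dots,\hat\nu_{k,n}$ and $\hat K_n$ be nonnegative statistics, and put*

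$$
\kappa_n=\max_j\frac{s_{j,n}K_n}{\hat\nu_{j,n}\hat K_n},\qquad
\tilde\kappa_n=\max_j\frac{[S_n]_{jj}^{1/2}\,K_{1-\alpha}(\operatorname{corr}(S_n))}{\hat\nu_{j,n}\hat K_n}.
$$

*(a) If $\kappa_n\le1+o_p(1)$, then the simultaneous coverage probability of the intervals*

$$
\hat\theta_n^{(j)}\pm\hat\nu_{j,n}\hat K_n
$$

*has limit inferior at least $1-\alpha$. In particular, they are valid post-model-selection.*

*(b) We have $\kappa_n\le1+o_p(1)$ if and only if $\tilde\kappa_n\le1+o_p(1)$.*

*(c) For each $j$, the two conditions*

$$
s_{j,n}/\hat\nu_{j,n}\le1+o_p(1),\qquad [S_n]_{jj}^{1/2}/\hat\nu_{j,n}\le1+o_p(1) \tag{2.7}
$$

*are equivalent. If they hold for all $j$, and $\hat K_n\ge K_n$ for all large $n$, then $\kappa_n\le1+o_p(1)$.*

By our convention on quotients, the hypothesis of (a) includes the requirement of BPS that $\kappa_n$ be well defined with probability tending to one.

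The last result supplies the statistics $\hat\nu_{j,n}$ when the approximations $\hat g_{i,n}$ are observed only up to an unknown bias.

**Proposition 2.7.** *Suppose Condition 1 and (2.6) hold. Let $\tilde g_{i,n}=\hat g_{i,n}+a_{i,n}$ with arbitrary nonrandom $a_{i,n}\in\mathbb R^k$. Then (2.7) holds for every $j$ with*

$$
\hat\nu_{j,n}^2=\sum_{i=1}^n\big(\tilde g_{i,n}^{(j)}\big)^2.
$$

**Remark 2.8.** The proof also gives a finite-sample statement. Define

$$
\psi(x)=\min(x^2,|x|^3),\qquad L_n=\sum_{i=1}^n\sum_{j=1}^k\mathbb E_n\,\psi\big(g_{i,n}^{(j)}/s_{j,n}\big). \tag{2.8}
$$

For every $n$ and every $\varepsilon\in(0,1/2)$, the simultaneous coverage probability in Theorem 2.6 is at least

$$
1-\alpha-2k\varepsilon-C\varepsilon^{-3}L_n-\mathbb P_n\Big((\kappa_n-1)^++\|D_n^{-1}\Delta_n\|_\infty/q>\varepsilon\Big),
$$

where $C$ depends only on $k$ and $\alpha$. This follows from (B.1) with $c_n=1/\max(1,\kappa_n)$, since then $|c_n-1|\le(\kappa_n-1)^+$.

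## 3 Conclusion

The general theory of BPS needs neither infinitely divisible laws nor limits of correlation matrices. The single number $L_n$ bounds the error of the Gaussian approximation, the fluctuations of $S_n$, and the noise lost by projecting out the bias. Since the statements are unchanged, the applications in BPS to linear and binary regression can use them as before. We have not revisited the verification of Condition 1 in those models. Nor have we optimized the dependence on $k$, for which the high-dimensional results in Section 1.1 are the appropriate tools.

## Appendix A: Auxiliary results

For a $k\times k$ correlation matrix $\Gamma$, let $F_\Gamma$ be the distribution function of $\|Z\|_\infty$ for $Z\sim N(0,\Gamma)$.

**Lemma A.1.** *(i) For every correlation matrix $\Gamma$ and every $c>0$,*

$$
\big|F_\Gamma\big(cK_{1-\alpha}(\Gamma)\big)-(1-\alpha)\big|\le k|c-1|.
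$$

*(ii) The map $K_{1-\alpha}$ is uniformly continuous on the set of correlation matrices.*

*Proof.* Write $K=K_{1-\alpha}(\Gamma)$, and recall that $K\ge q>0$.

(i) Let $\varphi$ be the standard normal density on $\mathbb R^k$, and let $B=\{x:\|\Gamma^{1/2}x\|_\infty\le1\}$. For $t>0$,

$$
F_\Gamma(t)=\int_{tB}\varphi(x)\,dx=t^k\int_B\varphi(tx)\,dx.
$$

The last integral is nonincreasing in $t$. For $0<s\le t$ we thus have $F_\Gamma(s)\ge(s/t)^kF_\Gamma(t)$, and so

$$
0\le F_\Gamma(t)-F_\Gamma(s)\le1-(s/t)^k\le k(t-s)/t.
$$

In particular $F_\Gamma$ is continuous on $(0,\infty)$, and $F_\Gamma(K)=1-\alpha$. Now take $\{s,t\}=\{K,cK\}$.

(ii) The function $F_\Gamma$ is strictly increasing on $(0,\infty)$, because $\{x:s<\|\Gamma^{1/2}x\|_\infty<t\}$ is open and nonempty for $0<s<t$. Let $\Gamma_m\to\Gamma$, so that $\Gamma_m^{1/2}\to\Gamma^{1/2}$. Since $F_\Gamma$ has no jumps, dominated convergence gives $F_{\Gamma_m}(t)\to F_\Gamma(t)$ for all $t>0$. If $0<s<K<t$, then for large $m$ we have $F_{\Gamma_m}(s)<1-\alpha<F_{\Gamma_m}(t)$, and hence $s\le K_{1-\alpha}(\Gamma_m)\le t$. This proves continuity, which is uniform because the set of correlation matrices is compact. ∎

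**Lemma A.2.** *Let $z_1,\dots,z_n$ be independent centered random $k$-vectors such that $\Gamma=\sum_i\mathbb E(z_iz_i')$ has unit diagonal. Let $\sigma_{ij}$ be the standard deviation of $z_i^{(j)}$, and put $L=\sum_{i,j}\mathbb E\,\psi(z_i^{(j)})$ with $\psi(x)=\min(x^2,|x|^3)$.*

*(i) $\sum_{i,j}\sigma_{ij}^3\le3L$.*

*(ii) Let $f:\mathbb R^k\to\mathbb R$ be smooth and compactly supported, with all partial derivatives of orders two and three bounded in modulus by $b$. Then, for $Z\sim N(0,\Gamma)$,*

$$
\Big|\mathbb E f\Big(\sum_i z_i\Big)-\mathbb Ef(Z)\Big|\le7k^3bL.
$$

*(iii) Each entry of $\sum_iz_iz_i'-\Gamma$ has expected modulus at most $\sqrt L+2L$.*

*Proof.* Since $\|x\|_\infty$ is the modulus of a coordinate of $x$,

$$
\psi(\|x\|_\infty)\le\sum_j\psi(x^{(j)})\qquad\text{for all }x\in\mathbb R^k. \tag{A.1}
$$

(i) For $0<t\le1$ and real $x$ we have $x^2\le t^2+\psi(x)/t$, because $\psi(x)\ge tx^2$ when $|x|>t$. If $\sigma_{ij}>0$, take $x=z_i^{(j)}$ and $t=\sigma_{ij}/2$. Taking expectations gives $\tfrac38\sigma_{ij}^3\le\mathbb E\,\psi(z_i^{(j)})$. Sum over $i$ and $j$.

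(ii) Let $G_1,\dots,G_n$ be centered Gaussian vectors, independent of each other and of the $z_i$, such that $G_i$ has the covariance matrix of $z_i$. Put $U_i=\sum_{m<i}z_m+\sum_{m>i}G_m$. The difference to be bounded telescopes to

$$
\sum_{i=1}^n\mathbb E\big[f(U_i+z_i)-f(U_i+G_i)\big].
$$

Expand $f(U_i+x)$ to second order in $x$. The Taylor polynomial has the same expectation at $x=z_i$ and at $x=G_i$, since both vectors are independent of $U_i$ and their first two moments agree. By Taylor's theorem and (A.1), the remainder has modulus at most

$$
b\min\big(k^2\|x\|_\infty^2,\ k^3\|x\|_\infty^3\big)\le k^3b\sum_j\psi(x^{(j)}).
$$

The remainders at the $z_i$ therefore contribute at most $k^3bL$. Those at the $G_i$ contribute at most $6k^3bL$, by (i) and the bound $\mathbb E\,\psi(G_i^{(j)})\le\mathbb E|G_i^{(j)}|^3\le2\sigma_{ij}^3$.

(iii) Fix $j$ and $l$. Write $z_i^{(j)}z_i^{(l)}=v_i+w_i$ with $v_i=z_i^{(j)}z_i^{(l)}\mathbf 1\{\|z_i\|_\infty\le1\}$. Both $v_i^2$ and $|w_i|$ are at most $\psi(\|z_i\|_\infty)$. By independence and (A.1), the sum $\sum_i(v_i-\mathbb Ev_i)$ has variance at most $L$, and $\sum_i(w_i-\mathbb Ew_i)$ has expected modulus at most $2L$. These two sums add up to the $(j,l)$ entry. ∎

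## Appendix B: Proofs for Section 2

Throughout, we apply Lemma A.2 to $z_i=D_n^{-1}g_{i,n}$, so that $\Gamma=\Gamma_n$ and $L$ is the number $L_n$ of (2.8). For every $\varepsilon>0$ we have $\psi(x)\le\varepsilon x^2+x^2\mathbf 1\{|x|\ge\varepsilon\}$, so (2.3) gives $\limsup_nL_n\le k\varepsilon$. Hence $L_n\to0$.

### B.1 Proof of Lemma 2.1

Fix a smooth function $h:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $\varepsilon\in(0,1/2)$ and $t>0$ put

$$
f_t(x)=\prod_{j=1}^k h\left(\frac{|x^{(j)}|/K_n-t}{\varepsilon}\right).
$$

This function is smooth, because the $j$-th factor is constant near $x^{(j)}=0$. It satisfies

$$
\mathbf 1\{\|x\|_\infty\le tK_n\}\le f_t(x)\le\mathbf 1\{\|x\|_\infty\le(t+\varepsilon)K_n\}.
$$

Since $K_n\ge q$, its partial derivatives of orders two and three are bounded by $\varepsilon^{-3}$ times a constant depending only on $\alpha$.

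Let $W=\sum_iz_i$. Apply Lemma A.2(ii) to $f_{1-2\varepsilon}$ and to $f_{1+\varepsilon}$. With a constant $C=C(k,\alpha)$, this gives

$$
\begin{aligned}
\mathbb P_n\big(\|W\|_\infty\le(1-\varepsilon)K_n\big)&\ge F_{\Gamma_n}\big((1-2\varepsilon)K_n\big)-C\varepsilon^{-3}L_n,\\
\mathbb P_n\big(\|W\|_\infty\le(1+\varepsilon)K_n\big)&\le F_{\Gamma_n}\big((1+2\varepsilon)K_n\big)+C\varepsilon^{-3}L_n.
\end{aligned}
$$

By Lemma A.1(i), both values of $F_{\Gamma_n}$ are within $2k\varepsilon$ of $1-\alpha$.

Put $R_n=|c_n-1|+\|D_n^{-1}\Delta_n\|_\infty/q$, so that $R_n\to_p0$. Because $T_n=\|W+D_n^{-1}\Delta_n\|_\infty/K_n$, on the event $\{R_n\le\varepsilon\}$ we have

$$
\|W\|_\infty\le(1-\varepsilon)K_n\quad\Longrightarrow\quad T_n\le c_n\quad\Longrightarrow\quad\|W\|_\infty\le(1+\varepsilon)K_n.
$$

Consequently,

$$
\big|\mathbb P_n(T_n\le c_n)-(1-\alpha)\big|\le2k\varepsilon+C\varepsilon^{-3}L_n+\mathbb P_n(R_n>\varepsilon). \tag{B.1}
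$$

Let $n\to\infty$, and then $\varepsilon\to0$. ∎

### B.2 Proof of Lemma 2.2

Part (i) follows from Lemma A.2(iii) and Markov's inequality.

For (ii), the matrix $B_n=D_n^{-1}A_nD_n^{-1}$ has diagonal entries $[A_n]_{jj}/s_{j,n}^2\to_p1$. It follows that $\operatorname{corr}(B_n)-B_n\to_p0$. Since $\operatorname{corr}(A_n)=\operatorname{corr}(B_n)$, we obtain (2.4).

For (iii), the matrix $\operatorname{corr}(A_n)$ has unit diagonal with probability tending to one. Lemma A.1(ii) therefore gives $K_{1-\alpha}(\operatorname{corr}(A_n))-K_n\to_p0$. Divide by $K_n\ge q$. ∎

### B.3 Proof of Theorem 2.4

Since $S_n$ itself satisfies (2.4), the matrices $\hat S_n$ satisfy (2.4) if and only if they satisfy (2.5). In that case Lemma 2.2(iii) gives

$$
c_{j,n}:=\frac{[\hat S_n]_{jj}^{1/2}\,K_{1-\alpha}(\operatorname{corr}(\hat S_n))}{s_{j,n}K_n}\to_p1\quad\text{for all }j.
$$

The event of simultaneous coverage contains $\{T_n\le\min_jc_{j,n}\}$ and is contained in $\{T_n\le\max_jc_{j,n}\}$. By Lemma 2.1, the probabilities of both events tend to $1-\alpha$. ∎

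### B.4 Proof of Proposition 2.5

For each $j$ define two random vectors in $\mathbb R^n$,

$$
x_j=s_{j,n}^{-1}\big(g_{i,n}^{(j)}\big)_{i=1}^n,\qquad e_j=s_{j,n}^{-1}\big(\hat g_{i,n}^{(j)}-g_{i,n}^{(j)}\big)_{i=1}^n. \tag{B.2}
$$

Then $\|x_j\|\to_p1$ by Lemma 2.2(i), and $\|e_j\|\to_p0$ by (2.6). The $(j,l)$ entry of $D_n^{-1}(\hat S_n-S_n)D_n^{-1}$ is $x_j'e_l+e_j'x_l+e_j'e_l$, which tends to zero in probability by the Cauchy–Schwarz inequality. Parts (i) and (ii) of Lemma 2.2 finish the proof. ∎

### B.5 Proof of Theorem 2.6

(a) Put $c_n=1/\max(1,\kappa_n)$. Then $c_n\to_p1$, and $c_ns_{j,n}K_n\le\hat\nu_{j,n}\hat K_n$ for every $j$. Hence all $k$ intervals cover their targets on the event $\{T_n\le c_n\}$. By Lemma 2.1, the probability of this event tends to $1-\alpha$.

(b) By Lemma 2.2,

$$
\rho_{j,n}:=\frac{[S_n]_{jj}^{1/2}\,K_{1-\alpha}(\operatorname{corr}(S_n))}{s_{j,n}K_n}\to_p1\quad\text{for all }j.
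$$

Either $\kappa_n$ and $\tilde\kappa_n$ are both infinite, or $\kappa_n\min_j\rho_{j,n}\le\tilde\kappa_n\le\kappa_n\max_j\rho_{j,n}$. This gives the equivalence.

(c) The conditions in (2.7) are equivalent because $[S_n]_{jj}/s_{j,n}^2\to_p1$. If $\hat K_n\ge K_n$, then $\kappa_n\le\max_js_{j,n}/\hat\nu_{j,n}$, and a union bound over $j$ gives the last claim. ∎

### B.6 Proof of Proposition 2.7

Fix $j$. Let $x=x_j$ and $e=e_j$ be as in (B.2), so that $\|x\|\to_p1$ and $\|e\|\to_p0$. Put $a=s_{j,n}^{-1}(a_{i,n}^{(j)})_{i=1}^n$, and choose a nonrandom unit vector $u\in\mathbb R^n$ with $a=\|a\|u$. The orthogonal projection $I_n-uu'$ annihilates $a$ and does not increase norms. Therefore

$$
\frac{\hat\nu_{j,n}}{s_{j,n}}=\|x+e+a\|\ \ge\ \|(I_n-uu')(x+e)\|\ \ge\ \|x\|-|u'x|-\|e\|.
$$

The coordinates of $x$ are independent and centered, so Lemma A.2(i) gives

$$
\mathbb E_n\big[(u'x)^2\big]=\sum_iu_i^2\sigma_{ij}^2\le\max_i\sigma_{ij}^2\le(3L_n)^{2/3}\to0.
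$$

The lower bound on $\hat\nu_{j,n}/s_{j,n}$ thus tends to $1$ in probability, which proves (2.7). ∎
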